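# Efficient estimation in a semiparametric spatial dynamic model at every level of smoothness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sun, Yan, Zhang and Lu (2014) proved that the autoregressive parameter and the error variance of a spatial autoregression with varying coefficients have $\sqrt n$-consistent, asymptotically normal estimators when the coefficients have Hölder smoothness $\gamma=3$. We treat every $\gamma>0$. In the plane, their limit law can be attained for all $\gamma>1$, and this range cannot be enlarged in general. The rate $n^{-1/2}$ is attainable for all $\gamma>1/2$, and for all $\gamma>0$ when the covariates supply informative instruments. For normal errors we find the exact local asymptotic minimax variance. It is a step function of $\gamma$, with possible jumps at $1/2$ and $1$, and explicit estimators attain each step. When $\gamma<1/2$, the model has an intercept and the slopes may vanish, the minimax rate on separated designs is $n^{-\gamma}$.

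## 1. Introduction

The price of a house depends on prices nearby, and also on local covariates whose effects change from one district to another. To describe both features in the Boston data, Sun, Yan, Zhang and Lu [18] introduced the model
$$
y_i=\alpha\sum_{j\ne i}w_{ij}y_j+X_i^T\beta(s_i)+\varepsilon_i,\qquad i=1,\dots,n. \tag{1.1}
$$
The weights $W=(w_{ij})$ and the sites $s_i\in[0,1]^d$ are known and nonrandom. The covariates $X_i\in\mathbb R^p$ are i.i.d. and independent of the i.i.d. errors, which have mean zero and variance $\sigma^2$. The case studied in [18] is $d=2$; we allow $d\le3$.

The main result of [18], their Theorem 2, gives the normal limit of a profile likelihood estimator of $\theta=(\alpha,\sigma^2)^T$ when $\beta$ has Lipschitz second derivatives. Location effects in a city need not be so regular, and a rough $\beta$ can imitate interaction between neighbours. We therefore ask how accurately $\theta$ can be estimated at a given Hölder smoothness $\gamma$.

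The answer is easiest to describe when $X_i$ contains an intercept. There are three sources of information about $\alpha$, and each becomes usable at its own threshold.

| Source of information | Usable when |
|---|---|
| Random variation in the neighbours' covariates | $\gamma>0$ |
| Covariance between neighbours induced by the errors | $\gamma>d/4$ |
| Fine-scale nonrandom variation in the spatial lag | $\gamma>d/2$ |

We construct three estimators, which use the first one, two and three of these sources. We then prove matching lower bounds, including the constants and the boundary cases $\gamma=d/4$ and $\gamma=d/2$. The third estimator has the limit law found in [18].

Likelihood and moment methods for spatial autoregressions are developed in Lee [8, 9], and semiparametric versions in Su and Jin [17], Su [16] and Malikov and Sun [10]. The Wald tests of Gupta et al. [6] cover extensions of (1.1). They require mean squared approximation error $o(n^{-1})$ from $o(n^{1/3})$ series terms, which on a Hölder ball means $\gamma>3d/2$. Geniaux [4] uses orthogonal scores and cross-fitting for $\alpha$, with limit theory for a spline basis of fixed dimension. We know of no earlier sharp smoothness conditions for (1.1).

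For independent data, the threshold $d/4$ is familiar from variance estimation (Wang et al. [19]; Cai et al. [3]; Aronow and Lopatto [1] for random designs) and from quadratic functionals (Robins et al. [15]). Ritov and Bickel [14] showed that a classical information bound can be unattainable. In those results, it is the rate that deteriorates. In (1.1) the rate can stay at $n^{-1/2}$ while the optimal variance changes twice.

Several of our tools are borrowed. Linear and quadratic moments are combined as in [9], and the instrument is recentred in the spirit of Borusyak and Hull [2]. The use of two independent undersmoothed pilot estimators is due to Newey and Robins [13]; see also McClean et al. [11]. Bounded priors that match normal moments come from [19].

Section 2 defines the estimators, Section 3 states the results, and Section 4 evaluates the bounds in two examples. Conditions and proofs are in the Appendix.

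Put $\ell=\lceil\gamma\rceil-1$. The norm $\|\beta\|_\gamma$ is the sum of the supremum norms of the derivatives of order at most $\ell$ and the $(\gamma-\ell)$-Hölder constants of those of order $\ell$. We write $\beta_i=\beta(s_i)$, and $\|\cdot\|_F$ for the Frobenius norm. A sequence of matrices is *UB* if its absolute row and column sums are uniformly bounded. An $n\times n$ matrix acts on an array of $n$ vectors coordinate by coordinate.

## 2. Estimation procedure

Let $Y=(y_1,\dots,y_n)^T$ and
$$
A(\alpha)=I-\alpha W,\qquad G(\alpha)=(g_{ij}(\alpha))=WA(\alpha)^{-1},\qquad e(\alpha)=A(\alpha)Y .
$$
We define estimators $\hat\theta_r$ for $r=1,2,3$. Each is a root of an estimating equation, selected by a preliminary estimator.

**Preliminary estimator.** Divide $[0,1]^d$ into cubes of side $h$, called *cells*, where
$$
h\to0,\qquad nh^d\to\infty,\qquad\text{and, if } r=3,\quad nh^{2\gamma}\to0. \tag{2.1}
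$$
For $r=3$ this is possible exactly when $\gamma>d/2$. Let $P$ be the projection onto the orthogonal complement of the vectors $(X_i^Tb(s_i))_{i\le n}$ with $b$ constant on each cell. Put $\tilde\sigma^2(\alpha)=n^{-1}\|Pe(\alpha)\|^2$. Let $\tilde\alpha$ maximize
$$
-\tfrac12\log\tilde\sigma^2(\alpha)+n^{-1}\log|\det A(\alpha)| \tag{2.2}
$$
over a compact interval $\mathcal A$, and set $\tilde\theta=(\tilde\alpha,\tilde\sigma^2(\tilde\alpha))^T$.

**Pilot estimators of $\beta$.** Take integers $L\to\infty$ with $3\le L\le\log n$. Make a second partition of $[0,1]^d$, into $\lceil(n/L^4)^{1/d}\rceil^d$ equal cubes. Within each of these cubes, form as many disjoint groups of $L^3$ sites as possible. From each group set aside two disjoint subsets of $L^2$ sites. All these choices depend only on the sites.

Let $J$ consist of the sites that belong to a group and were not set aside. Then $|J^c|=O(n/L)=o(n)$. For $i\in J$, let $\mathcal P_i$ and $\mathcal P_i'$ be the two subsets of its group. With $\Psi=EX_1X_1^T$, define
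$$
\hat b_i=\Psi^{-1}L^{-2}\sum_{j\in\mathcal P_i}X_je_j(\alpha),\qquad
\hat b_i'=\Psi^{-1}L^{-2}\sum_{j\in\mathcal P_i'}X_je_j(\alpha).
$$

**Weights.** Let $\Gamma=EX_1$, $a=\Psi^{-1}\Gamma$ and $\pi_i=a^TX_i$. Let $Q$ be the symmetric matrix of least Frobenius norm that minimizes $E(1-X_1^TQX_1)^2$. For $r=2,3$ put $\omega_{ij}=1$. For $r=1$ put
$$
\omega_{ij}=1-\pi_i\pi_j\quad(i\ne j),\qquad \omega_{ii}=1-X_i^TQX_i .
$$

Call a cell $\mathcal C$ *regular* if it contains sites of $J$ and, for every polynomial $q$ of degree at most $\ell$, the average of $q^2$ over those sites is at least half its Lebesgue average over $\mathcal C$. Let $\Pi_{\mathcal C}$ be the least squares projection onto these polynomials at those sites. Let $M$ be the $n\times n$ matrix with a diagonal block $I-\Pi_{\mathcal C}$ for each regular cell, and zeros elsewhere.

**Estimating equations.** For arrays $b,b'$ of $p$-vectors indexed by $J$, write
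$$
\tilde e_i=e_i(\alpha)-X_i^Tb_i,\qquad \tilde e_i'=e_i(\alpha)-X_i^Tb_i',\qquad
z_i[b']=g_{ii}(\alpha)b_i'+a\Gamma^T\!\!\sum_{j\in J,\,j\ne i}g_{ij}(\alpha)b_j' .
$$
With all indices running over $J$, define $\Phi=(\Phi_1,\Phi_2)^T$ by
$$
\begin{aligned}
\Phi_1(b,b')={}&\sum_{i\ne j}g_{ij}(\alpha)\,\tilde e_i\,(X_j-\pi_i\Gamma)^Tb_j'
+\sum_{i,j}g_{ij}(\alpha)\,\omega_{ij}\,(\tilde e_i\tilde e_j'-\sigma^2 1_{i=j})\\
&+1_{r=3}\sum_{i,j}M_{ij}\,z_j[b']^T(\Psi b_i+X_i\tilde e_i),\\
\Phi_2(b,b')={}&\sum_i\omega_{ii}(\tilde e_i\tilde e_i'-\sigma^2).
\end{aligned} \tag{2.3}
$$
The three terms of $\Phi_1$ correspond to the three rows of the table.

Let $\nu=(\Gamma,\Psi,Q)$, with $Q$ omitted when $r\ge2$, and put $F(\theta,\nu)=\Phi(\hat b,\hat b')$. Compute $\hat\nu$ from the empirical distribution of the $X_i$. The estimator $\hat\theta_r$ is a solution of
$$
F(\theta,\hat\nu)=0
$$
nearest to $\tilde\theta$. If no such solution exists, we use $\tilde\theta$.

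When $r=1$, the estimated $\omega_{ii}$ may all vanish, as they do with an intercept. Then $\sigma^2$ drops out of (2.3), and we solve the first equation for $\alpha$ alone.

## 3. Asymptotic properties

From now on $\theta_0=(\alpha_0,\sigma_0^2)^T$ is the true value, $G=(g_{ij})=G(\alpha_0)$, $m=(X_i^T\beta_i)_{i\le n}$ and $\mu_k=E\varepsilon_1^k$. Define
$$
z_i=\Psi^{-1}E\{X_i(Gm)_i\}=g_{ii}\beta_i+a\Gamma^T\sum_{j\ne i}g_{ij}\beta_j,\qquad u=Mz,
$$
$$
\eta_i=(Gm)_i-X_i^Tz_i+1_{r=3}X_i^Tu_i,\qquad \lambda_r=\frac1n\sum_iE\eta_i^2,\qquad \tau=E\omega_{11}^2 .
$$
The score $S=(S_1,S_2)^T$ is given by
$$
\sigma_0^2S_1=\sum_i\eta_i\varepsilon_i+\sum_{i,j}g_{ij}\omega_{ij}(\varepsilon_i\varepsilon_j-\sigma_0^21_{i=j}),\qquad
2\sigma_0^4S_2=\sum_i\omega_{ii}(\varepsilon_i^2-\sigma_0^2).
$$
Conditioning on the covariates gives $ES=0$ and $n^{-1}\operatorname{cov}(S)=\Omega_r+\Sigma_r$, where
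$$
\Omega_r=\begin{pmatrix}\dfrac{\lambda_r}{\sigma_0^2}+\dfrac1n\displaystyle\sum_{i,j}g_{ij}(g_{ij}+g_{ji})E\omega_{ij}^2&\dfrac{\tau\operatorname{tr}G}{n\sigma_0^2}\\[3mm]\dfrac{\tau\operatorname{tr}G}{n\sigma_0^2}&\dfrac{\tau}{2\sigma_0^4}\end{pmatrix},
$$
$$
\Sigma_r=\frac1n\sum_iE\{\mu_3(\phi_i\psi_i^T+\psi_i\phi_i^T)+(\mu_4-3\sigma_0^4)\psi_i\psi_i^T\},
$$
with $\phi_i=(\eta_i/\sigma_0^2,0)^T$ and $\psi_i=\omega_{ii}(g_{ii}/\sigma_0^2,\,1/(2\sigma_0^4))^T$.

We call $r=1$, $\tau=0$ the *scalar case*. In that case the vectors and matrices in Theorem 1 and condition (4) are replaced by their first entries.

**Theorem 1.** *Suppose conditions (1)–(4) of the Appendix hold. Let $\gamma>0$ if $r=1$, $\gamma>d/4$ if $r=2$, and $\gamma>d/2$ if $r=3$. Then*
$$
\sqrt n(\hat\theta_r-\theta_0)=\Omega_r^{-1}S/\sqrt n+o_P(1).
$$
*Along any subsequence on which $\Omega_r\to\Omega$ and $\Sigma_r\to\Sigma$,*
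$$
\sqrt n(\hat\theta_r-\theta_0)\xrightarrow{D}N(0,\ \Omega^{-1}+\Omega^{-1}\Sigma\Omega^{-1}).
$$
*For normal errors, $\Sigma=0$.*

Theorem 1 puts no restriction on the positions of the sites, and $W$ need not be related to their distances. To compare it with [18] we use condition (5), which says that local averages of the $z_i$ converge to a continuous function $\zeta$.

**Theorem 2.** *Under conditions (1)–(3) and (5),*
$$
n^{-1}\sum_i\|u_i-\{z_i-\zeta(s_i)\}\|^2\to0 .
$$
*Hence $\lambda_3$, $\Omega_3$ and $\Sigma_3$ change by $o(1)$ if $\eta_i$ is replaced by $(Gm)_i-X_i^T\zeta(s_i)$.*

In the notation of [18], $\zeta(s)=Z(s)/\{\kappa_0f(s)\}$. After the replacement, the limits of $\Omega_3$ and $\Sigma_3$ are exactly the matrices $\Omega$ and $\Sigma$ of that paper. Thus in the plane $\hat\theta_3$ has the limit law of [18, Theorem 2] for every $\gamma>1$, in place of $\gamma=3$. Remark 1 compares the other assumptions.

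We next show that the three variances are optimal. Let
$$
r(\gamma)=\begin{cases}1,&0<\gamma\le d/4,\\ 2,&d/4<\gamma\le d/2,\\ 3,&\gamma>d/2.\end{cases}
$$
For a fixed point $(\theta_0,\beta^0)$, let $\mathcal N_n(R)$ be the set of $(\theta,\beta)$ with
$$
\|\theta-\theta_0\|\le Rn^{-1/2},\qquad\|\beta-\beta^0\|_\infty\le Rn^{-1/4},\qquad\|\beta-\beta^0\|_\gamma\le R .
$$
For $c\in\mathbb R^2\setminus\{0\}$ and an estimator $T$ of $c^T\theta$, put
$$
\mathcal R_n(T,R)=\sup_{\mathcal N_n(R)}E\min\{n(T-c^T\theta)^2,R\}.
$$

**Theorem 3.** *Let the errors be normal, $\gamma>0$ and $r=r(\gamma)$. At $(\theta_0,\beta^0)$ assume conditions (1)–(3), together with (6) if $r\le2$ and (5) if $r=3$. Suppose $\Omega_r\to\Omega$. Then*
$$
\lim_{R\to\infty}\liminf_{n\to\infty}\inf_T\mathcal R_n(T,R)\ \ge\ V(c):=\sup_{v:\,c^Tv=1}\frac1{v^T\Omega v}\in(0,\infty].
$$
*If condition (4) also holds, the bound is attained:*
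$$
\lim_{R\to\infty}\lim_{n\to\infty}\mathcal R_n(c^T\hat\theta_r,R)=V(c).
$$
*In the scalar case, the attainment statement is for $c=(1,0)^T$.*

For nonsingular $\Omega$, $V(c)=c^T\Omega^{-1}c$. Formulas (A.3) and (A.6) below give $\Omega_1\le\Omega_2\le\Omega_3$. They also show that $\Omega_2$ and $\Omega_3$ have the same limit precisely when $n^{-1}\sum_i\|z_i-\zeta(s_i)\|^2\to0$. In that case the limit law of [18] is already attained for $\gamma>d/4$. Otherwise it cannot be attained locally uniformly for any $\gamma\le d/2$.

If $X_i$ contains an intercept and $r=1$, then every $\omega_{ij}$ is zero and
$$
\Omega_1=\operatorname{diag}(\lambda_1/\sigma_0^2,\,0),\qquad \lambda_1=\frac1n\sum_{i\ne j}g_{ij}^2\,\beta_j^T\operatorname{cov}(X_1)\beta_j .
$$
So $\alpha$ has a $\sqrt n$-consistent estimator for every $\gamma>0$ as long as $\lambda_1$ stays away from zero. The last theorem gives the rate when the slopes may vanish.

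**Theorem 4.** *Let $\gamma<d/4$. Suppose the errors are normal, the first coordinate of $X_i$ is $1$, and $n^{1/d}\min_{i\ne j}\|s_i-s_j\|$ is bounded away from zero. Assume conditions (1), (3) and (4) with $r=2$, at a fixed $\theta_0$ and $\beta=0$. For $R>0$, let*
$$
\Theta_n=\{(\theta,\beta):\|\theta-\theta_0\|\le1/\log n,\ \|\beta\|_\gamma\le R\}.
$$
*Then there is $c_*>0$ such that*
$$
\liminf_{n\to\infty}\inf_T\sup_{\Theta_n}\Pr(|T-\alpha|\ge c_*n^{-2\gamma/d})\ge\tfrac12 ,
$$
*and the same holds for $\sigma^2$. Conversely, for any $k_n\to\infty$, the estimator $\hat\theta_2$ with $L^2=o(k_n)$ satisfies*
$$
\sup_{\Theta_n}\Pr(\|\hat\theta_2-\theta\|>k_nn^{-2\gamma/d})\to0 .
$$

The minimax rate is therefore $n^{-2\gamma/d}$, with no logarithmic factor, for every weight matrix that meets the conditions.

The optimality statements concern normal errors. We do not treat the slower rates for dense weight matrices in Theorems 4–7 of [18]. The sample splitting was designed for the asymptotic analysis, and we have not studied its finite-sample behaviour.

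## 4. Examples

**Example 1.** Place the sites on a regular $k\times k$ grid in $[0,1]^2$, with $k$ even, and divide them into horizontally adjacent pairs. Set $w_{ij}=1$ when $i$ is the right member of a pair and $j$ is its left member, and $w_{ij}=0$ otherwise. Then $W^2=0$ and $G=W$. Let $X_i=(1,U_i)^T$, with $U_i$ and $\varepsilon_i$ standard normal, and let $\beta^0\equiv(1,1)^T$.

Here $z_i=(1,0)^T$ at right members and $z_i=0$ at left members, so condition (5) holds with $\zeta\equiv(1/2,0)^T$. Also
$$
\lambda_1=\lambda_2=\tfrac12,\qquad\lambda_3\to\tfrac34,\qquad n^{-1}\sum_{i,j}g_{ij}(g_{ij}+g_{ji})=\tfrac12,\qquad\operatorname{tr}G=0 .
$$
All the conditions hold, and Theorem 3 gives the following values.

| Smoothness | $0<\gamma\le1/2$ | $1/2<\gamma\le1$ | $\gamma>1$ |
|---|---|---|---|
| Optimal asymptotic variance for $\alpha$ | $2$ | $1$ | $4/5$ |

Both jumps occur. In particular, the variance $4/5$ given by the formula of [18] is not attainable over Lipschitz coefficients.

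**Example 2.** Keep these sites and weights, and let $X_i\sim N(0,I_p)$. For $r=1$ we get $Q=I_p/(p+2)$ and $\tau=2/(p+2)$. With normal errors, the optimal asymptotic variance for $\sigma^2$ is $(p+2)\sigma_0^4$ when $\gamma\le1/2$, and $2\sigma_0^4$ when $\gamma>1/2$.

## Appendix: Conditions and theoretical proofs

In Theorem 1 and the lemmas, the true value $(\theta_0,\beta)$ may depend on $n$. Constants $C$ do not depend on $n$. Put
$$
B_\alpha=A(\alpha)A(\alpha_0)^{-1}=I-(\alpha-\alpha_0)G,\qquad
H(\alpha)=\tfrac12\log(n^{-1}\|B_\alpha\|_F^2)-n^{-1}\log|\det B_\alpha| .
$$
The arithmetic–geometric mean inequality gives $H\ge0$.

### Conditions

1. The pairs $(X_i,\varepsilon_i/\sigma_0)$ are i.i.d. with a fixed law, and $X_i$ is independent of $\varepsilon_i$. The errors have mean zero, variance $\sigma_0^2$ and a finite moment of some order greater than 4. The matrix $\Psi$ is positive definite and $E\|X_1\|^4<\infty$. If $r=1$, then $E\|X_1\|^8<\infty$.

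2. $\|\beta\|_\gamma\le C$.

3. $w_{ii}=0$, the matrices $W$ and $A(\alpha_0)^{-1}$ are UB, $\alpha_0\in\mathcal A$, and $C^{-1}\le\sigma_0^2\le C$.

4. The smallest eigenvalue of $\Omega_r$ has a positive lower limit. In addition, either (a) $\liminf\lambda_r>0$, or (b) for each $\delta>0$,
$$
\liminf_{n\to\infty}\ \inf\{H(\alpha):\alpha\in\mathcal A,\ |\alpha-\alpha_0|\ge\delta\}>0 .
$$

5. There are a probability density $f$ and a continuous function $\zeta$ on $[0,1]^d$, a compactly supported probability density $K$, and a bandwidth $h_0=o(h)$, such that in $L^1(\mathbb R^d)$
$$
\frac1{nh_0^d}\sum_iK\Big(\frac{s_i-\cdot}{h_0}\Big)\to f,\qquad \frac1{nh_0^d}\sum_iz_iK\Big(\frac{s_i-\cdot}{h_0}\Big)\to f\zeta .
$$

6. Let $\mathcal I_\kappa$ be the set of sites at distance at least $\kappa n^{-1/d}$ from all other sites. Then $\lim_{\kappa\downarrow0}\limsup_n|\mathcal I_\kappa^c|/n=0$.

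**Remark 1.** For $r=3$, conditions (1)–(3) follow from the assumptions of [18, Theorem 2]. By our Theorem 2, alternative (4a) is their condition (7). Alternative (4b) follows from their condition (8), because their condition (6) makes $H$ equicontinuous. Nonsingularity of the information is also needed for their limit law.

Condition (5) expresses their design assumption and the existence of their limit $Z(s)$, which we take to be continuous. When $\gamma=3$, their bandwidth can serve as $h_0$, since $nh_0^6\to0$ leaves room for $h\gg h_0$ in (2.1). For smaller $\gamma$, condition (5) concerns averages over smaller neighbourhoods. It is not used in Theorem 1.

**Remark 2.** Condition (6) is used only for lower bounds. It holds on regular grids. It also holds almost surely for sites drawn independently from a bounded density. Indeed, $E|\mathcal I_\kappa^c|\le Cn\kappa^d$, and moving one site changes $|\mathcal I_\kappa|$ by a bounded amount, so the bounded differences inequality applies.

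### Preliminary facts

Products of UB matrices are UB, and UB matrices have bounded operator norm. By the Neumann series, $G(\alpha)=GB_\alpha^{-1}$ and its first two derivatives are UB, uniformly on an interval of fixed length around $\alpha_0$. If $N$ is symmetric with absolute row sums at most $C_0/2$, the binomial series shows that $(C_0I+N)^{1/2}$ is UB.

The matrix $M$ is an orthogonal projection. By equivalence of norms on polynomials, the diagonal entries of $\Pi_{\mathcal C}$ on a regular cell with $k$ sites of $J$ are at most $C/k$. The same bound then holds for all its entries. So $M$ is UB and the $u_i$ are bounded. Taylor's theorem gives
$$
\|M\beta\|\le C\sqrt n\,h^\gamma=o(1)\qquad(r=3). \tag{A.1}
$$

From $E\pi_iX_i=\Gamma$ and the normal equations for $Q$,
$$
EX_i(X_j-\pi_i\Gamma)^T=0\quad(i\ne j),\qquad E\,\omega_{ij}X_iX_j^T=0\quad(r=1,\text{ all }i,j). \tag{A.2}
$$
For $r=1$, $1-\omega_{ij}$ is linear in $X_iX_j^T$. Hence $E\omega_{ij}=E\omega_{ij}^2\le1$, and this is trivially true for $r\ge2$. Further,
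$$
(Gm)_i-X_i^Tz_i=\sum_{j\ne i}g_{ij}(X_j-\pi_i\Gamma)^T\beta_j
$$
is orthogonal to $X_i$. For any nonrandom array $b$ it follows that
$$
\begin{aligned}
\frac1n\sum_iE\{(Gm)_i-X_i^Tb_i\}^2&=\lambda_2+\frac1n\sum_i(z_i-b_i)^T\Psi(z_i-b_i),\\
\lambda_1=\lambda_2,\qquad\lambda_3&=\lambda_2+\frac1n\sum_iu_i^T\Psi u_i .
\end{aligned}\tag{A.3}
$$

We call $(X_i,\varepsilon_i)$ *unit $i$*, and write $e=e(\alpha_0)=m+\varepsilon$.

### Lemmas

**Lemma 1.** *Let $T=\sum_{\mathbf i}t_{\mathbf i}$, where $\mathbf i$ ranges over $k$-tuples of indices and $t_{\mathbf i}$ is a function of the units in $\mathbf i$.*

*(a) If $\|t_{\mathbf i}\|_{L^2}\le c_{\mathbf i}$, then*
$$
\operatorname{var}T\le2k\Big(\max_l\sum_{\mathbf i\ni l}c_{\mathbf i}\Big)\sum_{\mathbf i}c_{\mathbf i}.
$$
*If the terms also depend on a random element independent of these units, the same bound holds for the expected conditional variance given that element.*

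*(b) Let $k=2$, $ET=0$ and $\|t_{ij}\|_{L^{2+\delta}}\le c_{ij}$, where $\delta>0$ and $(c_{ij})$ is UB. If $n^{-1}\operatorname{var}T\to v$, then $T/\sqrt n\xrightarrow{D}N(0,v)$.*

*Proof.* The Efron–Stein inequality states that $\operatorname{var}T\le\frac12\sum_lE(T-T^{(l)})^2$, where $T^{(l)}$ has unit $l$ replaced by an independent copy. Since $\|T-T^{(l)}\|_{L^2}\le2\sum_{\mathbf i\ni l}c_{\mathbf i}$, part (a) follows. For the last assertion, apply the inequality conditionally and take expectations.

For (b) we use martingale differences, as Kelejian and Prucha [7] do for linear-quadratic forms. Revealing the units in order gives $T=\sum_lT_l$. Here $T_l=\sum_jt_{lj}^*$, where $t^*_{lj}$ depends on units $l,j$ and $\|t_{lj}^*\|_{L^{2+\delta}}\le2(c_{lj}+c_{jl})$. The $T_l$ are thus bounded in $L^{2+\delta}$, so $\max_l|T_l|/\sqrt n\to0$ in $L^2$.

For fixed $x>0$, replacing one unit changes $\sum_l\min(T_l^2,x^2)$ by at most $Cx$ in $L^2$. This sum therefore has variance $O(n)$. Uniform integrability of the $T_l^2$ now gives $n^{-1}\sum_lT_l^2\to v$ in probability. By McLeish [12, Theorem 2.3], these two convergences imply the normal limit. ∎

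**Lemma 2.** *Under conditions (1)–(4), $\tilde\theta-\theta_0=o_P(1)$.*

*Proof.* Let $\bar z_i$ be the mean of $z$ over all sites in the cell of $s_i$. Put $\bar\eta_i=(Gm)_i-X_i^T\bar z_i$ and $\delta=\alpha-\alpha_0$. Then
$$
Pe(\alpha)=Pm+P(B_\alpha\varepsilon-\delta\bar\eta).
$$
Condition (2) gives $\|Pm\|^2=o_P(n)$. The projection $I-P$ is independent of $\varepsilon$ and has rank at most $ph^{-d}=o(n)$. Hence $\|(I-P)\varepsilon\|^2+\|(I-P)G\varepsilon\|^2=o_P(n)$.

Consider a cell with $k$ sites. The sum $\sum X_i\bar\eta_i$ over it has mean zero, and variance $O(k)$ by Lemma 1. Also $k^{-1}\sum X_iX_i^T\to\Psi$ as $k\to\infty$. So the contribution of the cell to $\|(I-P)\bar\eta\|^2$, divided by $k$, tends to zero in probability as $k\to\infty$, with bounds that are uniform over cells and $n$. This ratio is at most $k^{-1}\sum\bar\eta_i^2$, which is bounded in $L^2$. Its mean is therefore bounded and tends to zero. Cells with boundedly many sites hold $o(n)$ sites in all, so $\|(I-P)\bar\eta\|^2=o_P(n)$.

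Now apply Lemma 1(a) to the coefficients of the quadratic polynomial $\delta\mapsto\|B_\alpha\varepsilon-\delta\bar\eta\|^2$. Uniformly on $\mathcal A$,
$$
\tilde\sigma^2(\alpha)=\sigma_0^2n^{-1}\|B_\alpha\|_F^2+\delta^2\bar\lambda+o_P(1),\qquad\bar\lambda=n^{-1}E\|\bar\eta\|^2 .
$$
Since $M(z-\bar z)=u$, (A.3) gives $\bar\lambda\ge\lambda_3\ge\lambda_r$. The quantity $n^{-1}\|B_\alpha\|_F^2$ is bounded. It is also bounded away from zero, because $n\le\|A(\alpha)\|_F^2\le C\|B_\alpha\|_F^2$. Thus (2.2), minus its value at $\alpha_0$, equals
$$
-H(\alpha)-\tfrac12\log\Big(1+\frac{n\delta^2\bar\lambda}{\sigma_0^2\|B_\alpha\|_F^2}\Big)+o_P(1)
$$
uniformly. Either alternative in condition (4) gives $\tilde\alpha-\alpha_0=o_P(1)$. The expansion of $\tilde\sigma^2(\alpha)$ then gives consistency of the variance estimator. ∎

The next two lemmas use the following description of (2.3). Let $\vartheta=(\theta,\nu)$, with true value $\vartheta_0$. Each coordinate of $\Phi(b,b')$ is a sum of a fixed number of expressions
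$$
\sum_{i,j\in J}c_{ij}(\vartheta)\,x_{ij}(\alpha)\,U_iU_j' \tag{A.4}
$$
with these properties:

- The nonrandom matrix $(c_{ij}(\vartheta))$ and its first two derivatives are UB, uniformly on a ball of fixed radius around $\vartheta_0$.
- $U_i$ is $1$ or a coordinate of $b_i$, and $U_j'$ is $1$ or a coordinate of $b'_j$.
- $x_{ij}(\alpha)$ is a monomial in $X_i,X_j,e_i(\alpha),e_j(\alpha)$ of degree at most 2, or at most 4 if $r=1$.
- At most two factors in total come from $e(\alpha)$, $b$ and $b'$.

By condition (1), $x_{ij}(\alpha_0)$ and $\partial_\alpha x_{ij}(\alpha_0)$ are bounded in $L^2$. Put
$$
\Lambda=\operatorname{diag}\{\sigma_0^{-2},(2\sigma_0^4)^{-1}\},\qquad\rho=(L^4/n)^{\min(\gamma,1)/d}.
$$

**Lemma 3.** *Under conditions (1)–(3),*
$$
\Lambda F(\vartheta_0)=S+o_P(\sqrt n)+1_{r\ge2}\,O_P(n\rho^2).
$$

*Proof.* At $\vartheta_0$, the arrays $\hat b$ and $\hat b'$ and the units in $J$ are mutually independent. Write $\Delta=\hat b-\beta$ and $\Delta'=\hat b'-\beta$. Then $\|E\Delta_i\|\le C\rho$ and $\|\operatorname{cov}\Delta_i\|\le CL^{-2}$, and likewise for $\Delta'$.

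Expand $\Phi(\hat b,\hat b')-\Phi(\beta,\beta)$ by (A.4). Every term contains a coordinate of $\Delta_i$, of $\Delta_j'$, or of both. By independence its $L^2$ norm is at most $C|c_{ij}|(\rho+L^{-1})$. Lemma 1(a) shows that the difference equals its conditional mean given $(\hat b,\hat b')$, plus $o_P(\sqrt n)$.

For fixed arrays $b=\beta+\Delta$ and $b'=\beta+\Delta'$, (A.2) gives
$$
\begin{aligned}
E\Phi_1(b,b')&=\sum_{i,j\in J}g_{ij}\Delta_i^TE(\omega_{ij}X_iX_j^T)\Delta_j'+1_{r=3}\sum_{j\in J}z_j[b']^T\Psi(M\beta)_j,\\
E\Phi_2(b,b')&=\sum_{i\in J}\Delta_i^TE(\omega_{ii}X_iX_i^T)\Delta_i' .
\end{aligned}\tag{A.5}
$$
By (A.1), the term containing $M\beta$ is $o_P(\sqrt n)$ both for $b'=\hat b'$ and for $b'=\beta$. If $r=1$, the bilinear terms vanish identically by (A.2).

If $r\ge2$, each bilinear term has the form $\Delta^TN\Delta'$, where $N$ has bounded operator norm. The stacked vectors $\Delta$ and $\Delta'$ have means of squared length at most $Cn\rho^2$. Their covariance matrices are block diagonal over the groups, with operator norm at most $CL$ and trace at most $Cn/L^2$. Therefore
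$$
E(\Delta^TN\Delta')^2=\operatorname{tr}\{N^TE(\Delta\Delta^T)\,N\,E(\Delta'\Delta'^T)\}\le C(n^2\rho^4+nL\rho^2+n/L)=Cn^2\rho^4+o(n).
$$

It remains to compare $\Lambda\Phi(\beta,\beta)$ with $S$. They differ in three ways. First, centred terms with an index outside $J$ are omitted; by Lemma 1(a) their sum has variance $O(|J^c|)=o(n)$. Second, for $r=3$ there is the term containing $M\beta$, already bounded. Third, for $r=3$ the array $u$ is replaced by $Mz[\beta]$. This adds a centred term of variance $o(n)$, since
$$
\|Mz[\beta]-u\|^2\le C\sum_i\Big(\sum_{j\notin J}|g_{ij}|\Big)^2\le C|J^c| .\qquad∎
$$

**Lemma 4.** *Under conditions (1)–(3), the second derivatives of $F$ are $O_P(n)$ uniformly on a ball of fixed radius around $\vartheta_0$. Moreover,*
$$
n^{-1}\partial_\nu F(\vartheta_0)=o_P(1),\qquad n^{-1}\Lambda\,\partial_\theta F(\vartheta_0)=-\Omega_r+o_P(1).
$$

*Proof.* Insert the pilots into (A.4), and substitute $e_l(\alpha)=e_l-(\alpha-\alpha_0)\sum_tg_{lt}e_t$. On a small ball, the Neumann series bounds $c_{ij}(\vartheta)$ and its derivatives entrywise by a single UB matrix. Each second derivative is thus bounded on the ball by a weighted sum of products of variables $\|X_l\|$ and $|e_l|$. The weights are nonrandom and total $O(n)$.

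Each product has at most two factors $|e_l|$. The covariate factors contributed by the two pilots belong to distinct units outside $J$. Hence no unit occurs with degree above 4, or above 6 if $r=1$. The products have bounded means, which proves the first assertion.

For the first derivatives at $\vartheta_0$, apply the chain rule. We claim that, at a cost of $o_P(n)$, the pilots can be replaced by $\beta$ and their derivatives by the means of those derivatives.

In terms where no pilot is differentiated, $U_iU_j'$ differs from its value at $\beta$ by $o(1)$ in $L^2$, so the Cauchy–Schwarz inequality applies. In terms where $\hat b_i$ is differentiated, $x_{ij}U_j'$ is bounded in $L^2$ by independence. Also $E\partial\hat b_i$ is bounded, and $\|\partial\hat b_i-E\partial\hat b_i\|_{L^2}\le C/L$ by Lemma 1(a). We can therefore replace first $\partial\hat b_i$ and then $U'_j$. The terms with $\partial\hat b_j'$ are handled in the same way. This proves the claim.

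After the replacements, Lemma 1(a) with $k=3$ gives variance $O(n)$. It remains to compute the means, which come from three kinds of terms.

*Derivatives through the pilots.* These are derivatives of (A.5) at $\Delta=\Delta'=0$ in bounded nonrandom directions. They are $o(n)$ by (A.1).

*Derivatives through $\nu$ and $G(\alpha)$ in (2.3).* Hold $e(\alpha)=e$, $\sigma^2=\sigma_0^2$ and $b=b'=\beta$ fixed. Then $\tilde e_i=\tilde e_i'=\varepsilon_i$. For every value of $\nu$ and $G(\alpha)$, the mean of $\Phi$ consists only of the term containing $M\beta$. Its derivatives are again $o(n)$.

*Derivatives through $e(\alpha)$ and $\sigma^2$.* We have $\partial_\alpha e(\alpha)=-Ge$. Restoring the indices outside $J$ costs $o(n)$. Up to this error,
$$
\begin{aligned}
-E\partial_\alpha\Phi_1&=\sum_iE\{(Gm)_i\eta_i\}+\sigma_0^2\sum_{i,j}g_{ij}(g_{ij}+g_{ji})E\omega_{ij},&
-E\partial_{\sigma^2}\Phi_1&=\tau\operatorname{tr}G,\\
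-E\partial_\alpha\Phi_2&=2\sigma_0^2\tau\operatorname{tr}G,&-E\partial_{\sigma^2}\Phi_2&=n\tau .
\end{aligned}
$$
Finally,
$$
\sum_iE\{(Gm)_i\eta_i\}=n\lambda_2+1_{r=3}\sum_iz_i^T\Psi u_i=n\lambda_r,
$$
because $M$ is an orthogonal projection. Together with $E\omega_{ij}=E\omega_{ij}^2$, this gives $\Omega_r$. ∎

The last lemma is a multivariate form of the moment matching argument in [19].

**Lemma 5.** *For each integer $q\ge1$ there is a bounded random variable $\xi$ with the following property. Let $\xi_l$ be copies of $\xi$, let $\xi_l^*$ be standard normal, and let $\varepsilon\sim N(0,\sigma^2I_n)$, all independent. For finitely many fixed vectors $v_l\in\mathbb R^n$, the total variation distance between the laws of $\varepsilon+\sum_l\xi_lv_l$ and $\varepsilon+\sum_l\xi_l^*v_l$ is at most $C_q\sum_l(\|v_l\|/\sigma)^{q+1}$.*

*Proof.* Gauss–Hermite quadrature provides a finitely supported $\xi$ whose first $q$ moments are those of $N(0,1)$. Replace the $\xi_l$ by the $\xi_l^*$ one at a time. Convolution does not increase total variation, so it suffices to treat a single vector. By rotation and scaling we may take $n=1$ and $\sigma=1$. For the standard normal density $\varphi$, Taylor's formula gives
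$$
\Big\|\varphi(\cdot-x)-\sum_{k\le q}\frac{(-x)^k}{k!}\varphi^{(k)}\Big\|_{L^1}\le C_q|x|^{q+1}.
$$
Take expectations with $x=v\xi$ and with $x=v\xi^*$. The two polynomial parts agree. ∎

### Proofs of the theorems

**Proof of Theorem 1.** The estimators of $\Gamma$ and $\Psi$ are $\sqrt n$-consistent. When $r=1$, let $\mathcal V$ be the linear span of the support of $X_1X_1^T$. The matrices $X_iX_i^T$ span $\mathcal V$ with probability tending to one. Then $Q$ and $\hat Q$ are the population and sample coefficients of a full-rank regression in $\mathcal V$. The eighth moment assumption gives $\hat Q-Q=O_P(n^{-1/2})$.

Put $\bar F(\theta)=n^{-1}\Lambda F(\theta,\hat\nu)$. By Lemmas 3 and 4,
$$
\bar F(\theta_0)=S/n+o_P(n^{-1/2})+1_{r\ge2}O_P(\rho^2),
$$
and, uniformly near $\theta_0$,
$$
\partial_\theta\bar F(\theta)=-\Omega_r+o_P(1)+O_P(1)\|\theta-\theta_0\| .
$$
Consider a closed ball around $\theta_0$ whose radius tends to zero slowly enough. With probability tending to one, $\theta\mapsto\theta+\Omega_r^{-1}\bar F(\theta)$ is a contraction of this ball into itself. So $\bar F$ has a consistent root. By Lemma 2, a root nearest to $\tilde\theta$ then exists and is consistent too. Integrating the derivative along the segment from $\theta_0$ to $\hat\theta_r$ gives
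$$
\hat\theta_r-\theta_0=\Omega_r^{-1}S/n+o_P(n^{-1/2})+1_{r\ge2}O_P(\rho^2). \tag{$*$}
$$
In the scalar case the estimated $\omega_{ii}$ vanish almost surely, and the same argument applies to the first coordinate.

If $\gamma>d/4$, then $\min(\gamma,1)>d/4$ because $d\le3$, so $\rho^2=o(n^{-1/2})$. This proves the expansion. Each linear combination of $S_1$ and $S_2$ satisfies Lemma 1(b) with $c_{ij}=C(|g_{ij}|+1_{i=j})$. The Cramér–Wold device completes the proof. ∎

**Proof of Theorem 2.** Put $z_i^*=z_i-\zeta(s_i)$. Uniform continuity of $\zeta$ gives $\|u-Mz^*\|^2=o(n)$. It also shows, with condition (5), that the kernel average of $z^*$ tends to zero in $L^1$. We must prove $\|z^*-Mz^*\|^2=o(n)$.

The points within distance $Ch_0$ of a cell boundary form a set of Lebesgue measure $O(h_0/h)=o(1)$. By the first part of condition (5), applied to a slightly wider set, it contains $o(n)$ sites.

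Let $q$ be bounded by 1 and equal to a polynomial of degree at most $2\ell$ on each cell. It is $(C/h)$-Lipschitz within cells. Away from the boundaries, $q(s_i)$ therefore differs from its kernel average by $O(h_0/h)$. Let $\bar f$ be the cellwise average of $f$, so that $\bar f\to f$ in $L^1$. Since $|J^c|=o(n)$, we obtain, uniformly in $q$,
$$
\frac1n\sum_{i\in J}q(s_i)=\int q\bar f+o(1),\qquad\frac1n\sum_{i\in J}q(s_i)z_i^*=o(1).
$$

The polynomial and its sign can be chosen separately on each cell. Put $p_{\mathcal C}=\int_{\mathcal C}f$. There are thus numbers $\epsilon_{\mathcal C}\ge0$ with $\sum_{\mathcal C}\epsilon_{\mathcal C}\to0$ such that, for all polynomials $q$ of degree at most $2\ell$,
$$
\Big|\frac1n\sum_{i\in J,\,s_i\in\mathcal C}q(s_i)-\frac{p_{\mathcal C}}{h^d}\int_{\mathcal C}q\Big|+\Big\|\frac1n\sum_{i\in J,\,s_i\in\mathcal C}q(s_i)z_i^*\Big\|\le\epsilon_{\mathcal C}\sup_{\mathcal C}|q| .
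$$

Fix a small $\delta>0$. Taking $q=1$ shows that the cells with $\epsilon_{\mathcal C}\ge\delta p_{\mathcal C}$ contain at most $n(1+\delta^{-1})\sum\epsilon_{\mathcal C}=o(n)$ sites of $J$. These cells and $J^c$ contribute $o(n)$ to $\|z^*-Mz^*\|^2$.

On any other cell, apply the display to $1$, $q$ and $q^2$ with $\deg q\le\ell$, and use $\sup_{\mathcal C}q^2\le Ch^{-d}\int_{\mathcal C}q^2$. It follows that the cell is regular and that $\|\Pi_{\mathcal C}z^*\|^2\le Cn\delta^2p_{\mathcal C}$. Summing over cells and letting $\delta\downarrow0$ proves the first assertion. The second follows by the Cauchy–Schwarz inequality. ∎

**Proof of Theorem 3.** Fix $v=(v_1,v_2)^T$ with $c^Tv=1$, and put $D=\sigma_0^2v_1(G+G^T)+v_2I$. From the definition of $\Omega_r$,
$$
v^T\Omega_rv=\frac{v_1^2\lambda_r}{\sigma_0^2}+\frac1{2n\sigma_0^4}\sum_{i,j}D_{ij}^2E\omega_{ij}^2 . \tag{A.6}
$$
Fix $t_0,\kappa>0$ and set $\theta_t=(\alpha_t,\sigma_t^2)^T=\theta_0+tv/\sqrt n$ for $|t|\le t_0$. We construct coefficients $\beta^t$ for which the information about $t$ is nearly (A.6).

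*Step 1: the coefficients.* Take a smooth function $\chi$ supported in the open ball of radius $1/2$, with $\chi(0)=1$. For an array $x$, define
$$
(\mathcal Ex)(s)=\sum_{i\in\mathcal I_\kappa}x_i\,\chi\{n^{1/d}(s-s_i)/\kappa\}.
$$
The summands have disjoint supports. The function equals $x_i$ at $s_i$ for $i\in\mathcal I_\kappa$, and vanishes at all other sites. Moreover,
$$
\|\mathcal Ex\|_\infty\le C\max_i\|x_i\|,\qquad\|\mathcal Ex\|_\gamma\le C_\kappa n^{\gamma/d}\max_i\|x_i\| . \tag{A.7}
$$
If $r\le2$, let $b=\mathcal Ez$. If $r=3$, let $b$ be a fixed vector of polynomials with $\|b-\zeta\|_\infty\le\kappa$.

When $r=1$, let $N$ be the symmetric UB matrix with $p\times p$ blocks
$$
N_{ij}=D_{ij}aa^T\quad(i\ne j),\qquad N_{ii}=D_{ii}Q,\qquad i,j\in\mathcal I_\kappa .
$$
Thus $X_i^TN_{ij}X_j=(1-\omega_{ij})D_{ij}$. Choose a constant $C_0$ larger than $2t_0$ times every absolute row sum of $N$. Let $\boldsymbol\xi$ have independent coordinates as in Lemma 5, with $q=8$. For all three values of $r$, set
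$$
\beta^t=\beta^0-tv_1n^{-1/2}b+1_{r=1}\,n^{-1/4}\,\mathcal E\{(C_0I-tN)^{1/2}\boldsymbol\xi\}.
$$
The square root is UB and $\boldsymbol\xi$ has bounded coordinates. By (A.7) and the definition of $r(\gamma)$, there is $R\ge4t_0^2$ such that $(\theta_t,\beta^t)\in\mathcal N_n(R)$ for all $t$, all values of $\boldsymbol\xi$ and all large $n$.

*Step 2: a normal experiment.* For $r=1$, let $\mathbf X$ be the matrix that maps $(x_i)_{i\in\mathcal I_\kappa}$ to $(1_{i\in\mathcal I_\kappa}X_i^Tx_i)_{i\le n}$. The matrix $n^{-1/4}\mathbf X(C_0I-tN)^{1/2}$ has at most $np$ columns, each of norm at most $Cn^{-1/4}\max_i\|X_i\|=O_P(n^{-1/8})$. Apply Lemma 5 conditionally on the covariates. It shows that replacing $\boldsymbol\xi$ by a standard normal vector changes the joint law of the data by $o(1)$ in total variation, uniformly in $t$.

After this replacement, and directly when $r\ge2$, the law of $A(\alpha_t)Y$ given the covariates is $N(m_t,V_t)$. Here, with $\mathbf b=(X_i^Tb(s_i))_{i\le n}$,
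$$
m_t=m-tv_1n^{-1/2}\mathbf b,\qquad V_t=\sigma_t^2I+1_{r=1}\,n^{-1/2}\mathbf X(C_0I-tN)\mathbf X^T\ \ge\ \sigma_t^2I .
$$

*Step 3: the information.* Write $G_t=G(\alpha_t)$. The formula for the Fisher information of a normal vector, applied to $Y$, gives
$$
\mathcal J(t)\le\frac{v_1^2E\|G_tm_t-\mathbf b\|^2}{n\sigma_t^2}
+\frac{E\|v_1(G_tV_t+V_tG_t^T)+v_2I-1_{r=1}\mathbf XN\mathbf X^T\|_F^2}{2n\sigma_t^4}.
$$
Uniformly in $t$, the operator norm of $G_t-G$ is $O(n^{-1/2})$, and
$$
E\|m_t-m\|^2+E\|V_t-\sigma_0^2I\|_F^2=O(1).
$$
We may therefore replace $G_t,m_t,V_t,\sigma_t$ by $G,m,\sigma_0^2I,\sigma_0$ at a cost of $o(1)$.

By (A.3), $n^{-1}E\|Gm-\mathbf b\|^2\le\lambda_r+C|\mathcal I_\kappa^c|/n$ when $r\le2$. When $r=3$ and $\kappa\le1$, it is at most $\lambda_3+C\kappa+o(1)$ by (A.3) and Theorem 2.

The matrix in the second term becomes $D$ when $r\ge2$. When $r=1$, its entries are $\omega_{ij}D_{ij}$ for $i,j\in\mathcal I_\kappa$, and $D_{ij}$ otherwise. The squares of the latter entries sum to at most $C|\mathcal I_\kappa^c|$. Hence (A.6) and condition (6) give
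$$
\limsup_{n\to\infty}\sup_{|t|\le t_0}\mathcal J(t)\le v^T\Omega v+\epsilon(\kappa),\qquad\epsilon(\kappa)\to0\ \text{ as }\kappa\downarrow0 .
$$

*Step 4: the lower bound.* Give $t$ the prior density $t_0^{-1}\cos^2\{\pi t/(2t_0)\}$ on $[-t_0,t_0]$, whose Fisher information is $\pi^2/t_0^2$. By the van Trees inequality [5], every estimator $\hat t$ in this smooth normal family has Bayes risk
$$
E(\hat t-t)^2\ge\Big\{\sup_t\mathcal J(t)+\pi^2/t_0^2\Big\}^{-1}.
$$
Given $T$, let $\hat t$ be $\sqrt n(T-c^T\theta_0)$ truncated to $[-t_0,t_0]$. Then
$$
(\hat t-t)^2\le\min\{n(T-c^T\theta_t)^2,R\}.
$$
This loss is bounded, so Step 2 transfers the inequality to the original priors with error $o(1)$. Those priors are supported in $\mathcal N_n(R)$. Therefore
$$
\liminf_{n\to\infty}\inf_T\mathcal R_n(T,R)\ge\{v^T\Omega v+\epsilon(\kappa)+\pi^2/t_0^2\}^{-1}.
$$
The left side increases with $R$. Let $R\to\infty$, then $\kappa\downarrow0$ and $t_0\to\infty$, and take the supremum over $v$.

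*Step 5: attainment.* Take any sequence of true values in $\mathcal N_n(R)$. Relative to $(\theta_0,\beta^0)$, the matrix $G$ changes by $o(1)$ in row and column sums, and $\beta$ changes by $o(1)$ uniformly. So $\lambda_r$, $\Omega_r$ and $H$ change by $o(1)$, the last uniformly on $\mathcal A$. Conditions (1)–(4) thus hold along the sequence, and Theorem 1 gives the limit $N(0,V(c))$ for $\sqrt n\,c^T(\hat\theta_r-\theta)$.

The sequence was arbitrary and the loss is bounded and continuous. Hence $\mathcal R_n(c^T\hat\theta_r,R)\to E\min\{V(c)\chi_1^2,R\}$, which tends to $V(c)$ as $R\to\infty$. ∎

**Proof of Theorem 4.** At $\beta=0$ we have $\lambda_2=0$, so condition (4) holds through alternative (b). That alternative does not involve $\beta$, and a nonzero $\beta$ can only increase $\Omega_2$. As in Step 5, conditions (1)–(4) hold along every sequence in $\Theta_n$.

The derivation of $(*)$ for $r=2$ did not use $\gamma>d/4$. It gives
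$$
\hat\theta_2-\theta=O_P(n^{-1/2}+\rho^2)=O_P(L^2n^{-2\gamma/d})
$$
along every such sequence, which proves the upper bound.

For the lower bound, let $\delta=c_0n^{-2\gamma/d}$, $\alpha_1=\alpha_0+\delta$ and $\sigma_1^2=\sigma_0^2+C_0\delta$. Write $G_1=G(\alpha_1)$. Under $(\alpha_1,\sigma_1^2)$ and $\beta=0$, the vector $A(\alpha_0)Y$ is independent of the covariates. It is centred normal with covariance
$$
\sigma_1^2(I+\delta G_1)(I+\delta G_1)^T=\sigma_0^2I+\delta(C_0I+N),\qquad N=\sigma_1^2(G_1+G_1^T+\delta G_1G_1^T).
$$
Choose $C_0\ge1$, independently of $c_0$, so that the absolute row sums of $N$ are at most $C_0/2$ for large $n$.

Under $\theta_0$, set the slopes to zero and take the random intercept $\delta^{1/2}\mathcal E\{(C_0I+N)^{1/2}\boldsymbol\xi\}$. Here $\kappa$ is so small that $\mathcal I_\kappa$ contains every site, and $\boldsymbol\xi$ is as in Lemma 5 with $(q+1)\gamma>d$. By (A.7), this function has Hölder norm at most $Cc_0^{1/2}$, which is below $R$ for small $c_0$.

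If $\boldsymbol\xi$ were standard normal, the two laws of the data would coincide. By Lemma 5, their total variation distance is therefore $O(n\delta^{(q+1)/2})=o(1)$. The sum of the two error probabilities of any test between them is at least $1-o(1)$. Both coordinates of $\theta$ differ by at least $\delta$ between the two hypotheses, so the lower bound holds with $c_*=c_0/2$. ∎
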